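\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, stmaryrd, enumerate, hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\jump}[1]{\llbracket #1 \rrbracket}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Non-local Neumann problems in convex domains]{Regularity up to the boundary for non-local Neumann problems in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

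\begin{document}

\begin{abstract}
We prove that weak solutions of the Neumann problem for the regional fractional $s$-Laplacian with $L^2$ data belong to $H^{2s}(\Omega)$, for every bounded convex set $\Omega \subset \R^n$, every $n \ge 2$ and every $s \in (0,1)$. For $s > 3/4$ this fails in some non-convex domains of class $C^1$. Convexity enters through a non-local Bochner inequality. When $n \le 8s^2 + 2s - 2$, this inequality also yields a Bakry--\'Emery gradient bound and Lipschitz regularity up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Nirenberg~\cite{N55}, a weak solution of $-\Delta u = f$ with $f \in L^2$ has square integrable second derivatives in the interior. Under homogeneous Dirichlet or Neumann conditions the same holds up to a smooth boundary. It is a classical fact that smoothness can be traded for convexity: in every bounded convex set $\Omega$,
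\begin{equation} \label{kadlec}
\| u \|_{H^2(\Omega)} \le C \left( \| u \|_{L^2(\Omega)} + \| f \|_{L^2(\Omega)} \right).
\end{equation}
See~\cite{K64} for the Dirichlet problem and~\cite[Chapter~3]{G85} for the Neumann problem. Translations alone do not give~\eqref{kadlec}, since in a Lipschitz domain they gain only half a derivative over the energy space~\cite{S98}. One uses instead Bochner's identity and the sign of the second fundamental form. The same two ingredients lie behind the Lipschitz estimate of Maz'ya~\cite{M09} and the Bakry--\'Emery bound~\cite{BE85} for the Neumann heat flow in a convex set.

\medskip

In this paper we ask for the analogue of~\eqref{kadlec} for equations of order $2s \in (0,2)$.

The interior theory is well developed. Cozzi~\cite{C17a} adapted Nirenberg's method to general kernels and obtained local $H^{2s-\eps}$ estimates. The endpoint $H^{2s}$ for the fractional Laplacian is in~\cite{BWZ17}, and rougher coefficients are treated in~\cite{MSY21, N23}. As for the boundary, it is shown in~\cite[Section~8]{C17a} that global $H^{2s}$ regularity fails for the exterior Dirichlet problem when $s \ge 1/2$, even in a half-space. For that problem the order $s + 1/2$ is the natural limit; see~\cite{G15} for smooth domains and~\cite{BN23, CFR26} for Lipschitz ones.

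We therefore consider the natural boundary condition. Free minimizers of
$$
\frac14 \int_\Omega \int_\Omega \frac{|u(x) - u(y)|^2}{|x - y|^{n+2s}} \, dx dy - \int_\Omega f u \, dx
$$
solve the Neumann problem for the \emph{regional fractional Laplacian},
\begin{equation} \label{regional}
L_\Omega u(x) := \PV \int_\Omega \frac{u(x) - u(y)}{|x - y|^{n+2s}} \, dy = f(x).
\end{equation}
The associated Markov process is the reflected stable process~\cite{BBC03, GM06}. Continuity up to the boundary was proved by Audrito, Felipe-Navarro and Ros-Oton~\cite{AFR23} and by Fall~\cite{F22}. Sharp H\"older and Schauder estimates are due to Fall~\cite{F22} and to Fall and Ros-Oton~\cite{FR22}. The sharp results require a boundary of class $C^1$ or better, and they rest on comparison with a half-space. In Lipschitz domains, higher differentiability for non-local Neumann problems has been obtained very recently in~\cite{MY26} and~\cite{Q26}; the latter reaches $H^1$ at $s = 1/2$. Our concern is mainly the range $s > 1/2$, where the gain from $H^s$ to $H^{2s}$ exceeds half a derivative.

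\medskip

We show that solutions of~\eqref{regional} satisfy
\begin{equation} \label{introest}
\| u \|_{H^{2s}(\Omega)} \le C \left( \| u \|_{L^2(\Omega)} + \| f \|_{L^2(\Omega)} \right)
\end{equation}
in every bounded convex set, for all $n \ge 2$ and all $s \in (0,1)$. The main new tool is the pointwise inequality
\begin{equation} \label{introbochner}
\tfrac12 L_\Omega |\nabla u|^2 \le \nabla u \cdot \nabla L_\Omega u,
\end{equation}
which we prove in smooth convex sets when $n \le 8 s^2 + 2s - 2$. It involves the classical gradient, and so differs from the curvature-dimension conditions for the non-local carr\'e du champ studied in~\cite{SWZ20}. Inequality~\eqref{introbochner} is false in high dimension. Nevertheless it suffices for~\eqref{introest} in all dimensions, because only the singularities of $\partial \Omega$ of codimension two and three could obstruct $H^{2s}$ regularity.

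The next section contains the precise statements.

\section{Definitions and formal statements} \label{defsec}

Let $n \ge 2$ and $s \in (0,1)$. We write
$$
\jump{u} := u(x) - u(y), \qquad d\mu := |x - y|^{-n-2s} \, dx dy, \qquad \jap{x} := (1 + |x|^2)^{1/2}.
$$
Given an open set $D \subseteq \R^n$, we let $d$ be the distance from $\partial D$ and
$$
\E_D(u, \varphi) := \frac12 \iint_{D \times D} \jump{u} \jump{\varphi} \, d\mu.
$$
The equation $L_D u = f$ means that $u \in H^s(D)$ and $\E_D(u, \varphi) = \int_D f \varphi$ for every $\varphi \in H^s(D)$. No condition is imposed on $\varphi$ at the boundary. This defines a non-negative self-adjoint operator in $L^2(D)$. The operators
$$
P_t := e^{-t L_D} \qquad \mbox{and} \qquad G_\lambda := \lambda (\lambda + L_D)^{-1}
$$
preserve positivity and are contractions of every $L^q(D)$.

The seminorm $[u]_{H^{2s}(D)}$ is that of Gagliardo if $s < 1/2$. It equals $\| \nabla u \|_{L^2(D)}$ if $s = 1/2$, and $[\nabla u]_{H^{2s-1}(D)}$ if $s > 1/2$.

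Our principal result allows variable coefficients. In particular it covers the kernels $a(x,y) |x-y|^{-n-2s}$ with $a \in C^{0,s}$ considered in~\cite{C17a}.

\begin{theorem} \label{sobthm}
Let $n \ge 2$, $s \in (0,1)$, and let $\Omega \subset \R^n$ be a bounded open convex set. Let $a \in C^{0,\sigma}(\overline{\Omega} \times \overline{\Omega})$ be positive and symmetric, with $\max \{ 0, 2s-1 \} < \sigma < 1$. Suppose that $f \in L^2(\Omega)$ and $u \in H^s(\Omega)$ satisfy
\begin{equation} \label{maineq}
\frac12 \iint_{\Omega \times \Omega} a \, \jump{u} \jump{\varphi} \, d\mu = \int_\Omega f \varphi \, dx \quad \mbox{for every } \varphi \in H^s(\Omega).
\end{equation}
Then $u \in H^{2s}(\Omega)$, and~\eqref{introest} holds with $C$ depending only on $n$, $s$, $\Omega$ and $a$.
\end{theorem}

The second result holds under the condition
\begin{equation} \label{range}
n \le 8 s^2 + 2 s - 2, \qquad \mbox{that is,} \qquad s \ge \frac{\sqrt{8n + 17} - 1}{8}.
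\end{equation}
This forces $s > 1/2$ and $n \le 7$. It is satisfied for $s \ge 3/5$ if $n = 2$, and for $s \ge 3/4$ if $n \le 4$.

\begin{theorem} \label{gradthm}
Assume~\eqref{range} and let $\Omega \subseteq \R^n$ be an open convex set.
\begin{enumerate}[(i)]
\item For every $g \in H^1(\Omega)$ and $t > 0$ we have $|\nabla P_t g|^2 \le P_t |\nabla g|^2$ a.e.\ in $\Omega$.
\item If $\Omega$ is bounded and $L_\Omega u = f \in L^q(\Omega)$ with $q > n/(2s-1)$, then
$$
\| u \|_{C^{0,1}(\overline{\Omega})} \le C \left( \| u \|_{L^2(\Omega)} + \| f \|_{L^q(\Omega)} \right),
$$
with $C$ depending only on $n$, $s$, $q$ and $\Omega$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{sobthm} is guided by the following count. A function that behaves like the power $\gamma$ of the distance from an edge of codimension $k$ lies in $H^{2s}$ if $\gamma > 2s - k/2$. We thus need Liouville theorems in convex cones of $\R^k$ up to this growth. For $k \ge 4$ any H\"older estimate is enough, and the case $k = 1$ is due to Fall. For $k = 2, 3$ we use~\eqref{introbochner}, except for planar sectors with $1/2 < s \le 3/5$, which we treat directly. A stratification argument then passes from cones to arbitrary convex sets.

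Throughout, $c$ and $C$ denote positive constants whose value may vary.

\medskip

Section~\ref{prelsec} gathers known facts on the equation, and Section~\ref{auxsec} contains the geometric estimates. The Bochner inequality is proved in Section~\ref{bochsec} and the Liouville theorems in Section~\ref{liousec}. Sections~\ref{sobsec} and~\ref{gradsec} contain the proofs of the two theorems. In Section~\ref{optsec} we discuss how far their hypotheses are needed.

\section{Preliminaries on non-local Neumann problems} \label{prelsec}

By a \emph{$\Lambda$-epigraph} we mean a rotation of a set $\{ x_n > g(x') \}$, where $g$ is $\Lambda$-Lipschitz on $\R^{n-1}$. Let $D$ be such a set and $0 \le \gamma < 2s$. We call $v$ an \emph{entire solution of growth $\gamma$} in $D$ if
$$
v \in H^s(D \cap B_R) \quad \mbox{and} \quad \| v \|_{L^2(D \cap B_R)} \le C R^{n/2 + \gamma} \quad \mbox{for all } R \ge 1,
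$$
and $\E_D(v, \varphi) = 0$ for every $\varphi \in H^s(D)$ with bounded support.

We shall use the following known results.

\begin{enumerate}
\item[(A)] An entire solution of growth $\gamma < 2s$ in a half-space is affine, with gradient parallel to the boundary~\cite[Theorem~4.1]{F22}.

\item[(B)] Let $D$ be bounded and smooth, and $L_D u = f$. If $f$ is bounded, then $u$ is H\"older continuous in $\overline{D}$~\cite[Theorem~1.1]{F22}. If $f$ is H\"older continuous in $\overline{D}$, then $u \in C^{2s+\eps}(\overline{D})$ for some $\eps > 0$~\cite[Theorem~1.1]{FR22}.

\item[(C)] If $D$ is a bounded connected Lipschitz set and $t, \eta \in (0,1)$, then~\cite{D06}
$$
[g]_{H^t(D)}^2 \le C \int_D \int_{B_{\eta d(x)}(x)} \frac{|g(x) - g(y)|^2}{|x - y|^{n+2t}} \, dy dx.
$$

\item[(D)] If $L_{\R^n} w = g$ in $B_4$ in the sense of distributions, then
$$
\| w \|_{H^{2s}(B_2)} \le C \Big( \| g \|_{L^2(B_4)} + \| w \|_{L^2(B_4)} + \int_{\R^n} |w| \jap{x}^{-n-2s} dx \Big).
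$$
See~\cite{BWZ17}. Indeed, $w$ differs from a multiple of the Riesz potential of $g \chi_{B_4}$ by a function that is $s$-harmonic in $B_4$.
\end{enumerate}

Interior results apply to $L_D$ because
\begin{equation} \label{zeroext}
L_{\R^n}(w \chi_D)(x) = L_D w(x) + w(x) \int_{\R^n \setminus D} \frac{dy}{|x - y|^{n+2s}} \quad \mbox{in } D.
\end{equation}
We also record the identity behind the Caccioppoli inequality,
\begin{equation} \label{cacc}
\E_D(\eta v, \eta v) = \E_D(v, \eta^2 v) + \frac12 \iint_{D \times D} v(x) v(y) \jump{\eta}^2 \, d\mu.
\end{equation}

The next lemma is a form of the H\"older estimates of~\cite{AFR23, F22}.

\begin{lemma} \label{holderlem}
There is $\alpha = \alpha(n, s, \Lambda) \in (0, s)$ with the following property. Let $D$ be a $\Lambda$-epigraph and $\lambda \ge 0$. If $(\lambda + L_D) v = h$ holds for test functions supported in $B_2$, then
$$
\| v \|_{C^{0,\alpha}(D \cap B_1)} \le C \Big( \| v \|_{L^2(D \cap B_2)} + \int_D |v| \jap{x}^{-n-2s} dx + \| h \|_{L^\infty(D \cap B_2)} \Big),
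$$
where $C = C(n, s, \Lambda, \lambda)$.
\end{lemma}

\begin{proof}
The reflection $x^* = (x', 2g(x') - x_n)$ is bi-Lipschitz and preserves volume. Moreover $|x - y^*| \ge c |x - y|$ for $x, y \in D$. For such $x, y$ set
\begin{align*}
K(x, y^*) = K(x^*, y) & := \eps \left( |x - y^*| + |x^* - y| \right)^{-n-2s}, \\
K(x, y) = K(x^*, y^*) & := |x - y|^{-n-2s} - K(x, y^*).
\end{align*}
For small $\eps$, the kernel $K$ is symmetric and comparable to $|x-y|^{-n-2s}$ on $\R^n \times \R^n$. Splitting test functions into even and odd parts, we see that the even extension of $v$ solves the corresponding equation with kernel $K$ in $B_2$. The interior De Giorgi estimates~\cite[Sections~6 and~8]{C17b} first bound $v$ in $B_{3/2}$. Applied again, with right-hand side $h - \lambda v$, they give the claim.
\end{proof}

\begin{lemma} \label{complem}
Let $\Omega$ be a bounded Lipschitz domain, $z_j \in \partial \Omega$, $r_j \to 0$ and $D_j = (\Omega - z_j)/r_j$. Let $0 \le \gamma < 2s$. Suppose that $v_j \in H^s(D_j)$ satisfy $\| v_j \|_{L^2(D_j \cap B_R)} \le C R^{n/2+\gamma}$ for all $R \ge 1$ and that, for each fixed $R$,
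$$
|\E_{D_j}(v_j, \varphi)| \le o(1) \| \varphi \|_{H^s(D_j)} \quad \mbox{for all } \varphi \mbox{ supported in } B_R.
$$
Then, along a subsequence, $D_j$ converges locally to a $\Lambda$-epigraph $D$, with $\Lambda = \Lambda(\Omega)$. Furthermore $v_j \chi_{D_j} \to v \chi_D$ in $L^2_{\rm loc}(\R^n)$, where $v$ is an entire solution of growth $\gamma$ in $D$.
\end{lemma}

\begin{proof}
The sets converge by the Arzel\`a--Ascoli theorem. By~\eqref{cacc} and the growth bound, $v_j$ is bounded in $H^s(D_j \cap B_R)$ for each $R$. Hence the even extensions converge, up to a subsequence, weakly in $H^s_{\rm loc}$ and strongly in $L^2_{\rm loc}$. For $\varphi \in C^\infty_c(\R^n)$, the functions $\jump{\varphi} \chi_{D_j \times D_j}$ converge strongly in $L^2(\mu)$. The complement of $B_R \times B_R$ contributes $O(R^{\gamma - 2s})$ to $\E_{D_j}(v_j, \varphi)$. Thus $\E_D(v, \varphi) = 0$, and we conclude by density.
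\end{proof}

\section{Some auxiliary results on convex sets} \label{auxsec}

Fix a bounded open convex set $\Omega$, normalized so that $\diam \Omega \le 1/4$. For $z \in \partial \Omega$ write $\Omega_r(z) = \Omega \cap B_r(z)$. If $r \le 2$, this set contains a ball of radius $cr$.

Let $\Nor(z, r)$ be the set of outer unit normals of the hyperplanes that support $\Omega$ at points of $\partial \Omega \cap B_r(z)$. Given $\delta \in (0,1)$, let $\kappa(z, r)$ be the least $k \in \{ 1, 2, 3 \}$ such that $\Nor(z, r)$ lies within distance $\delta$ of a linear subspace of dimension at most $k$. If there is no such $k$, we set $\kappa(z, r) = 4$. Note that $\kappa$ is non-decreasing in $r$.

The first lemma is a quantitative form of the classical bounds on the singular sets of convex functions, for which see~\cite{AAC92}.

\begin{lemma} \label{coverlem}
Let $k \in \{ 2, 3, 4 \}$, $z_0 \in \partial \Omega$ and $0 < r \le R \le 1$. The set
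$$
\{ z \in \partial \Omega \cap B_R(z_0) : \kappa(z, r/\delta) \ge k \}
$$
is covered by $C (R/r)^{n-k}$ balls of radius $r$ centred on $\partial \Omega$, where $C = C(\Omega, \delta)$.
\end{lemma}

\begin{proof}
The set is empty if $k > n$. Otherwise, let $Z$ be a maximal $r$-separated subset of it. For $z \in Z$ choose $\nu_1, \ldots, \nu_k \in \Nor(z, r/\delta)$, each at distance more than $\delta$ from the span of the previous ones. By the Cauchy--Binet formula, their projections $\nu_i'$ on some coordinate $k$-plane $E$ have determinant at least $c$ in modulus. After splitting $Z$, we may suppose that $E$ does not depend on $z$. The parallelepiped
$$
W_z := \Big\{ \sum_{i=1}^k t_i \nu_i' : 1 \le t_i \le 2 \Big\} \subset E \cap \overline{B_{2k}}
$$
has $k$-dimensional measure at least $c$. Let $Q_z \subset \Omega_r(z)$ be a ball of radius $cr$.

Fix a slice $S = \overline{\Omega} \cap (y + E)$. Suppose that $S$ meets $Q_z$ at a point $x_0$. Let $w = \sum t_i \nu_i' \in W_z$ and let $x$ maximize $w \cdot x$ on $S$. The numbers $a_i = \nu_i' \cdot (x - x_0) = \nu_i \cdot (x - x_0)$ satisfy $a_i \le 2r/\delta$, since $\nu_i$ supports $\Omega$ at a point of $B_{r/\delta}(z)$. They also satisfy $\sum t_i a_i \ge 0$. Hence $|a_i| \le Cr$ for every $i$, and $|x - z| \le Cr$.

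The point $x$ can be chosen to depend only on $S$ and $w$. Therefore the sets $W_z$ for which $Q_z$ meets $S$ have bounded overlap, and there are at most $C$ of them. In other words, the projections of the balls $Q_z$ on $E^\perp$ have bounded overlap. They lie in a ball of radius $2R$, so $\# Z \cdot r^{n-k} \le C R^{n-k}$.
\end{proof}

To measure flatness, let $\beta(z, r) := \diam \Nor(z, r)$ and
$$
b(z, r) := \sum_{i \ge 0} 2^{-(2s-1) i} \beta(z, 2^i r) \ \mbox{ if } s > 1/2, \qquad b(z, r) := 1 \ \mbox{ if } s \le 1/2.
$$
Clearly $b \le C$ and $b(z, 2r) \le 2 b(z, r)$.

\begin{lemma} \label{betalem}
For $z_0 \in \partial \Omega$ and $0 < r \le R \le 1$,
$$
\int_{\partial \Omega \cap B_R(z_0)} b(z, r)^2 \, d\Haus^{n-1}(z) \le C R^{n-1} (r/R)^{(2s-1)_+}.
$$
\end{lemma}

\begin{proof}
Let $s > 1/2$. By a covering argument we may take $R$ so small that $\partial \Omega \cap B_{2R}(z_0)$ lies on the graph of a convex $\Lambda$-Lipschitz function $g$ on $\R^{n-1}$. For a ball $B'_r \subset \R^{n-1}$, the interior Lipschitz bound for convex functions and Poincar\'e's inequality give
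$$
\diam \partial g(B_r') \le C r^{-n} \inf_{\ell \ {\rm affine}} \int_{B'_{2r}} |g - \ell| \le C r^{2-n} \Delta g(B'_{2r}).
$$
We integrate over the centre of the ball and use $\Delta g(B'_{3R}) \le C R^{n-2}$. It follows that the integral of $\beta(\cdot, r)$ over $\partial \Omega \cap B_R(z_0)$ is at most $C R^{n-1} \min \{ 1, r/R \}$, for every $r > 0$. Since $b^2 \le C b$, summing the series finishes the proof.
\end{proof}

For each $z \in \partial \Omega$ fix an outer unit normal $\nu(z)$. If $s > 1/2$, let $\mathcal{A}_z$ be the space of affine functions $\ell$ with $\nabla \ell \cdot \nu(z) = 0$. If $s \le 1/2$, let $\mathcal{A}_z$ be the space of constants.

\begin{lemma} \label{affinelem}
Let $s > 1/2$ and $\ell \in \mathcal{A}_z$. Then $\E_\Omega(\ell, \varphi) = \int_\Omega \varphi \, L_\Omega \ell$ for all $\varphi \in H^s(\Omega)$, where $L_\Omega \ell$ is the principal value in~\eqref{regional}. Moreover,
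$$
|L_\Omega \ell| \le C |\nabla \ell| \, b(z, r) \, d^{1-2s} \quad \mbox{in } \Omega_r(z).
$$
\end{lemma}

\begin{proof}
By the divergence theorem,
$$
L_\Omega \ell(x) = \frac{1}{n + 2s - 2} \int_{\partial \Omega} \frac{\nabla \ell \cdot (\nu(y) - \nu(z))}{|x - y|^{n+2s-2}} \, d\Haus^{n-1}(y).
$$
The estimate follows on splitting $\partial \Omega$ into its part in $B_{2r}(z)$ and dyadic annuli. The truncations of the principal value are bounded by $C |\nabla \ell| d^{1-2s} \in L^1(\Omega)$, which gives the weak formulation for smooth $\varphi$. Finally, in any $\Lambda$-epigraph $D$,
\begin{equation} \label{traceineq}
\int_D d^{1-2s} |\varphi| \le C_R \| \varphi \|_{H^s(D)} \quad \mbox{for } \varphi \mbox{ supported in } B_R.
\end{equation}
To see this, flatten $D$ and use $H^s(\R_+) \subset L^\infty(\R_+)$ on vertical lines. The weak formulation then extends by density.
\end{proof}

\section{A Bochner-type inequality} \label{bochsec}

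We decompose the operator along rays, a device used by Loss and Sloane~\cite{LS10} for Hardy inequalities. Let $D$ be bounded, smooth and convex. For $x \in D$ and $\theta \ne 0$, let $\rho(x, \theta) > 0$ be defined by $x + \rho \theta \in \partial D$. The function $\rho$ is smooth.

\begin{proposition} \label{bochprop}
Let $s > 1/2$ and $u \in C^1(\overline{D}) \cap C^\infty(D)$. Then, at every point of $D$,
$$
\nabla u \cdot \nabla L_D u - \frac12 L_D |\nabla u|^2 \ge \left( \frac{2s-1}{n+2s-2} - \frac{1}{4(1+s)} \right) \int_{S^{n-1}} \frac{(\nabla u \cdot \nabla_x \rho)^2}{\rho^{2s}} \, d\theta.
$$
The factor in parentheses is non-negative exactly when~\eqref{range} holds.
\end{proposition}

\begin{proof}
Fix $x \in D$ and write $e = \nabla u(x)$ and $q(\theta) = e \cdot \nabla_x \rho(x, \theta)$. We differentiate
$$
L_D u(x) = \PV \int_{S^{n-1}} \int_0^{\rho(x, \theta)} \frac{u(x) - u(x + t\theta)}{t^{1+2s}} \, dt d\theta
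$$
in the direction $e$. Since $2 e \cdot (e - w) = |e|^2 - |w|^2 + |e - w|^2$, we obtain
\begin{equation} \label{bochid}
e \cdot \nabla L_D u - \frac12 L_D |\nabla u|^2 = \int_{S^{n-1}} \left( \frac{\Gamma(\theta)}{2} - \frac{u(x + \rho \theta) - u(x)}{\rho^{1+2s}} \, q \right) d\theta,
\end{equation}
where
$$
\Gamma(\theta) := \int_0^\rho \frac{|\nabla u(x + t \theta) - e|^2}{t^{1+2s}} \, dt.
$$
By the Cauchy--Schwarz inequality along the ray,
$$
|u(x + \rho \theta) - u(x) - \rho \, e \cdot \theta|^2 \le \frac{\rho^{2+2s}}{2+2s} \, \Gamma(\theta).
$$
Young's inequality then shows that the right-hand side of~\eqref{bochid} is at least
\begin{equation} \label{boch1}
- \int_{S^{n-1}} \frac{q \, e \cdot \theta}{\rho^{2s}} \, d\theta - \frac{1}{4(1+s)} \int_{S^{n-1}} \frac{q^2}{\rho^{2s}} \, d\theta.
\end{equation}

Let $H = 1/\rho(x, \cdot)$ be the gauge of $D - x$. It is convex and homogeneous of degree one. Differentiating $H(\eps e + \rho(x + \eps e, \theta) \theta) = 1$ at $\eps = 0$ gives $q = - \partial_e H / H$. The function $V = H^{2s-1} \partial_e H$ is homogeneous of degree $2s - 1$. By the convexity of $H$,
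$$
\partial_e V \ge (2s-1) H^{2s-2} (\partial_e H)^2 = (2s-1) q^2 \rho^{-2s}.
$$
Hence the first term of~\eqref{boch1} equals
$$
\int_{S^{n-1}} V \, e \cdot \theta = \int_{B_1} \partial_e V = \frac{1}{n+2s-2} \int_{S^{n-1}} \partial_e V \ge \frac{2s-1}{n+2s-2} \int_{S^{n-1}} \frac{q^2}{\rho^{2s}}.
$$
This proves the proposition.
\end{proof}

\begin{proposition} \label{resprop}
Assume~\eqref{range} and let $D$ be any open convex set. Then
\begin{equation} \label{resineq}
|\nabla G_\lambda g|^2 \le G_\lambda |\nabla g|^2 \quad \mbox{for all } g \in H^1(D) \mbox{ and } \lambda > 0.
\end{equation}
\end{proposition}

\begin{proof}
Let first $D$ be bounded and smooth, and $g \in C^\infty_c(\R^n)$. Put $u = G_\lambda g$ and $w = G_\lambda |\nabla g|^2$. These functions are bounded, so by~(B) they belong to $C^{2s+\eps}(\overline{D})$. By~\eqref{zeroext} they are smooth in $D$. Proposition~\ref{bochprop} gives
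$$
L_D |\nabla u|^2 \le 2 \lambda \nabla u \cdot (\nabla g - \nabla u) \le \lambda \left( |\nabla g|^2 - |\nabla u|^2 \right).
$$
Thus $h = |\nabla u|^2 - w$ satisfies $(\lambda + L_D) h \le 0$ pointwise in $D$.

Suppose that $\max h > 0$. The maximum can then be attained only on $\partial D$. Fix $\tau \in (2s-1, 1)$ with $\tau < 2s - 1 + \eps$, and let $x_\eta$ maximize $h + \eta d^\tau$ on $\overline{D}$, for $\eta > 0$. As $h$ is H\"older continuous with an exponent larger than $\tau$, we have $x_\eta \in D$. Also, $d(x_\eta) \to 0$ and $h(x_\eta) \to \max h$ as $\eta \to 0$. By scaling and dominated convergence, $d^{2s-\tau} L_D d^\tau$ tends at the boundary to its value in a half-space. That value is a positive multiple of
$$
\PV \int_0^\infty \frac{1 - t^\tau}{|1 - t|^{1+2s}} \, dt = \int_0^1 \frac{(1 - t^\tau)(1 - t^{2s-1-\tau})}{(1 - t)^{1+2s}} \, dt < 0.
$$
So $L_D(h + \eta d^\tau)(x_\eta) < 0$ for small $\eta$, which is impossible at a maximum point. Hence $h \le 0$.

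For a general $D$, take bounded smooth convex sets $D_j \uparrow D$, and let $u_j, w_j$ be the corresponding functions. Then $u_j$ minimizes $I_j(v) = \E_{D_j}(v, v) + \lambda \int_{D_j} |v - g|^2$. Let $I$ be the analogous functional on $D$. We have $I_j(u_j) \le I_j(u) \le I(u)$. By lower semicontinuity and the uniqueness of minimizers, $u_j \to u$ in $L^2_{\rm loc}(D)$. In the same way $w_j \to w$, and the inequality $|\nabla u_j|^2 \le w_j$ passes to the limit. Finally, the restrictions of $C^\infty_c(\R^n)$ are dense in $H^1(D)$, and $G_\lambda$ is bounded on $L^1$ and $L^2$.
\end{proof}

\section{Liouville theorems in convex cones} \label{liousec}

We say that a cone has \emph{rank at most $k$} if, up to a rotation, it has the form $K' \times \R^{n-j}$ with $K' \subset \R^j$ and $j \le k$. The aim of this section is the following result.

\begin{proposition} \label{liouprop}
There are exponents $0 < \gamma_4 \le \gamma_3 \le \gamma_2 \le \gamma_1 < \min \{ 1, 2s \}$, depending on $n$, $s$ and $\Lambda$, such that
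\begin{equation} \label{gammas}
\gamma_1 > s, \qquad \gamma_k > 2s - k/2 \quad \mbox{for } k = 2, 3, 4,
\end{equation}
and the following holds. Let $K$ be a convex cone which is a $\Lambda$-epigraph. If $K$ has rank at most $k$, or if $k = 4$, then every entire solution of growth $\gamma_k$ in $K$ is constant.
\end{proposition}

Every open convex cone other than $\R^n$ is a Lipschitz epigraph. By Lemma~\ref{holderlem} and scaling, an entire solution $v$ of growth $\gamma$ in such a cone $K$ satisfies
\begin{equation} \label{scaledholder}
\| v \|_{L^\infty(K \cap B_R)} + R^\theta [v]_{C^{0,\theta}(K \cap B_R)} \le C R^\gamma \quad \mbox{for all } R \ge 1,
\end{equation}
with $\theta = \alpha$. If~\eqref{scaledholder} holds for some $\theta > \gamma$, then $v$ is constant.

\begin{lemma} \label{lioubochlem}
Assume~\eqref{range}. Then entire solutions of growth $\gamma < 1$ in an open convex cone $K \subsetneq \R^n$ are constant.
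\end{lemma}

\begin{proof}
Suppose that~\eqref{scaledholder} holds for some $\theta \in (0, \gamma]$. We show that it holds with $\theta' = 1 - (1-\alpha)(1-\theta)$ in place of $\theta$. Finitely many such steps prove the lemma.

Let $u = R^{-\gamma} v(R \, \cdot)$ with $R \ge 1$. Writing $t = |x - y|$, we have
$$
|u(x) - u(y)| \le C \left( \jap{x}^{\gamma - \theta} t^\theta + t^\gamma \right),
$$
uniformly in $R$. For $A \ge 1$, the function $g(x) = \inf_{y \in K} \{ u(y) + A |x - y| \}$ is therefore $A$-Lipschitz, and
\begin{equation} \label{infconv}
0 \le u - g \le C A^{-\theta/(1-\theta)} \jap{x}^\gamma.
\end{equation}
Let $g_j$ be the truncation of $g$ between $\pm (j - A|x|)_+$. It is $A$-Lipschitz with bounded support. By~\eqref{resineq}, $G_\lambda g_j$ is $A$-Lipschitz too. The difference $w = u - G_\lambda g_j$ solves $(\lambda + L_K) w = \lambda (u - g_j)$.

Let $\eta = \jap{x}^{-N}$ with $n/2 + \gamma < N < n/2 + 2s$. We claim that
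$$
\iint_{K \times K} |w(x)| |w(y)| \jump{\eta}^2 \, d\mu \le C_0 \| \eta w \|_{L^2(K)}^2, \qquad C_0 = C_0(n, s, N).
$$
By symmetry consider $|x| \le |y|$. If $|x - y| \le \jap{y}/2$, then $\jump{\eta}^2 \le C \eta(x) \eta(y) \min \{ 1, |x-y|^2 \}$. Otherwise, $\jump{\eta}^2 |x-y|^{-n-2s} \le C \eta(x)^2 \jap{y}^{-n-2s}$. In both regions the claim follows from the Cauchy--Schwarz inequality.

Take $\lambda = C_0$. We apply~\eqref{cacc} to $w$ with the cut-off $(\eta - \eps)_+$ and let $\eps \to 0$. This gives $\| \eta w \|_{L^2} \le 2 \| \eta (u - g_j) \|_{L^2}$. For large $j$ we have $g_j = g$ in $K \cap B_2$. Hence Lemma~\ref{holderlem} and~\eqref{infconv} yield, as $j \to \infty$,
$$
|u(x) - u(y)| \le A t + C A^{-\theta/(1-\theta)} t^\alpha \quad \mbox{for } x, y \in K \cap B_1.
$$
For $t \le 1$ choose $A = t^{-(1-\alpha)(1-\theta)}$. The right-hand side becomes $C t^{\theta'}$, as desired.
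\end{proof}

For the remaining planar case we use the Mellin transform, following Kondrat'ev~\cite{K67}.

\begin{lemma} \label{sectorlem}
Let $n = 2$, $1/2 < s \le 3/5$ and $\omega_0 > 0$. There is $\gamma \in (2s-1, s)$ such that entire solutions of growth $\gamma$ are constant in every sector of opening $\omega \in [\omega_0, \pi]$.
\end{lemma}

\begin{proof}
Write the sector as $K = \{ e^t \theta : t \in \R, \, \theta \in I \}$, with $I \subset S^1$ an arc of length $\omega$. We denote by $\vartheta$ the angle between $\theta, \theta' \in I$.

\smallskip
\emph{Step 1: the operator pencil.} For $\tau \ne 0$, let $J_\tau$ be the operator on $L^2(I)$ with kernel $e^{2\tau} |\theta - e^\tau \theta'|^{-2-2s}$. Then $J_{-\tau} = e^{(2s-2)\tau} J_\tau$. Uniformly in $\omega$, we have $\| J_\tau \| \le C \tau^{-1-2s}$ for $0 < \tau \le 1$, and $\| J_\tau \| \le C e^{-2s\tau}$ for $\tau \ge 1$. The integral of the kernel over $\tau \in \R$ is a function $j(\vartheta)$ comparable to $\vartheta^{-1-2s}$. Let $A$ be the operator of the form $\frac12 \iint_{I \times I} |\phi(\theta) - \phi(\theta')|^2 j$ on $H^s(I)$. For $-2 < \Re \zeta < 2s$ define
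\begin{equation} \label{pencil}
\begin{aligned}
T(\zeta) & := A + \PV \int_\R (1 - e^{\zeta \tau}) J_\tau \, d\tau \\
& = A - \int_0^\infty (e^{\zeta \tau} - 1) \big( 1 - e^{(2s-2-\zeta)\tau} \big) J_\tau \, d\tau.
\end{aligned}
\end{equation}
The last integral is a bounded operator, holomorphic in $\zeta$. As $A$ has compact resolvent, $T(\zeta)$ is invertible whenever it is injective.

Expanding the kernel in powers of $\theta \cdot \theta'$, we find
$$
\langle J_\tau \phi, \phi \rangle = \sum_{m \ge 0} \frac{e^{(m+2)\tau}}{(1 + e^{2\tau})^{m+1+s}} \, p_m(\phi),
$$
where $p_m(\phi)$ is a positive multiple of $| \int_I \phi(\theta) \, \theta^{\otimes m} d\theta |^2$. In particular $J_\tau \ge 0$. In terms of the Beta function,
\begin{equation} \label{series}
\begin{gathered}
\langle T(\zeta) \phi, \phi \rangle = \langle A \phi, \phi \rangle - \sum_{m \ge 0} \left( c_m(\zeta) - c_m(0) \right) p_m(\phi), \\
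c_m(\zeta) := \frac12 \, \mathrm{B} \Big( \frac{m + 2 + \zeta}{2}, \frac{m + 2s - \zeta}{2} \Big).
\end{gathered}
\end{equation}
The series converges absolutely, by the second line of~\eqref{pencil}.

\smallskip
\emph{Step 2: real $\zeta$.} Let $Q = 1 - 2t \cos \vartheta + t^2$ and
$$
h(\vartheta) := \int_0^\infty Q^{-1-s} \, dt = \int_0^\infty t^{2s} Q^{-1-s} \, dt.
$$
This function decreases on $(0, \pi]$, and $j = \int_0^\infty t \, Q^{-1-s} dt = h \cos \vartheta + 1/(2s)$. The operator $A - T(2s-1)$ has kernel $h - j$. Therefore
\begin{multline*}
\langle T(2s-1) \phi, \phi \rangle = \frac12 \iint |\phi(\theta) - \phi(\theta')|^2 h + \frac{\omega}{2s} \| \phi \|^2 \\
- \iint |\phi(\theta)|^2 (1 - \cos \vartheta) h.
\end{multline*}
The measure $(1 - \cos \vartheta) Q^{-3/2} dt$ is a probability measure on $(0, \infty)$ with mean $1$, and $(1 - \cos \vartheta) h$ is the average of $Q^{1/2 - s}$ with respect to it. Moreover $\sin \min \{ \vartheta, \pi/2 \} \le Q^{1/2} \le 1 + t$. Using Jensen's inequality for the lower bound, we get
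$$
2^{1-2s} \le (1 - \cos \vartheta) h(\vartheta) \le \left( \sin \min \{ \vartheta, \pi/2 \} \right)^{1-2s}.
$$
Put $X = \sin^{-2}(\omega/2) \ge 1$. Then $h \ge h(\omega) \ge 4^{-s} X$ on $I \times I$. Since the upper bound is non-increasing in $\vartheta$ and the sine is concave,
$$
\int_I (1 - \cos \vartheta) h \, d\theta' \le 2 \int_0^{\omega/2} \sin^{1-2s} \vartheta \, d\vartheta \le \frac{\omega X^{s-1/2}}{2 - 2s}.
$$
For $s \le 3/5$ we have $4^{-s} \ge 0.43$ and $X^{s-1/2} \le (9 + X)/10$. So, if $\phi$ has mean zero,
$$
\langle T(2s-1) \phi, \phi \rangle \ge \omega \Big( 0.43 X + \frac56 - \frac{9 + X}{8} \Big) \| \phi \|^2 \ge \frac{\omega_0}{100} \| \phi \|^2.
$$
By~\eqref{pencil}, $T(\xi)$ is non-increasing and continuous in $\xi \in (0, s]$, uniformly in $\omega$. Hence there is $\gamma' \in (2s-1, s)$, depending only on $s$ and $\omega_0$, such that $T(\xi)$ is positive definite on functions of mean zero for $0 < \xi \le \gamma'$.

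On the other hand, $\langle T(\xi) 1, 1 \rangle < 0$. If $T(\xi)(\phi + a_0) = 0$, with $\phi$ of mean zero and $a_0$ constant, then $\langle T(\xi) \phi, \phi \rangle = |a_0|^2 \langle T(\xi) 1, 1 \rangle$. Thus $\phi = 0$ and $a_0 = 0$, and $T(\xi)$ is injective.

\smallskip
\emph{Step 3: non-real $\zeta$.} Let $\zeta = \xi + 2iy$ with $0 < \xi \le s$ and $y > 0$. Put $x_1 = (m + 2s - \xi)/2$ and $x_2 = (m + 2 + \xi)/2$, so that $0 < x_1 < x_2 \le x_1 + 1$. The series for the digamma function gives
$$
\arg c_m(\zeta) = \int_{x_1}^{x_2} \sum_{l \ge 0} \frac{y}{(x + l)^2 + y^2} \, dx \in \Big( 0, \frac{\pi}{2} \Big).
$$
If $T(\zeta) \phi = 0$, the imaginary part of~\eqref{series} forces $p_m(\phi) = 0$ for all $m$. Hence $\phi = 0$. The case $y < 0$ follows by conjugation.

Next, $T(\zeta)^{-1}$ stays bounded as $|\Im \zeta| \to \infty$ in this strip. If not, there are unit vectors $\phi_l$ with $T(\zeta_l) \phi_l \to 0$, $|\Im \zeta_l| \to \infty$ and $\xi_l = \Re \zeta_l \to \xi$. We have
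$$
\Re \langle T(\zeta_l) \phi_l, \phi_l \rangle = \langle T(\xi_l) \phi_l, \phi_l \rangle + \sum_m \left( c_m(\xi_l) - \Re c_m(\zeta_l) \right) p_m(\phi_l).
$$
The terms of the series are non-negative, and $c_m(\zeta_l) \to 0$ for each $m$. Thus $\phi_l$ is bounded in $H^s(I)$, and a subsequence converges in $L^2(I)$ to a unit vector $\phi$ with
$$
\int_\R e^{\xi \tau} \langle J_\tau \phi, \phi \rangle \, d\tau = \sum_m c_m(\xi) p_m(\phi) < \infty.
$$
This is impossible, because $|\tau|^{1+2s} J_\tau$ converges strongly to a positive multiple of the identity as $\tau \to 0$.

\smallskip
\emph{Step 4: conclusion.} Fix $\gamma \in (2s-1, \gamma')$ and let $v$ be an entire solution of growth $\gamma$. We may assume $v(0) = 0$ and $\alpha \le \gamma$. By~\eqref{scaledholder} and~\eqref{cacc}, for all $R > 0$,
$$
\| v \|_{L^\infty(K \cap B_R)} + R^{s-1} [v]_{H^s(K \cap B_R)} \le C (R^\alpha + R^\gamma).
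$$
Let $U(t)$ be a mollification, in the variable $t$, of $v(e^t \, \cdot)|_I$. Then $U \in C^\infty(\R; H^s(I))$, and $U$ and its derivatives are $O(e^{\alpha t} + e^{\gamma t})$. Since dilations preserve the equation, $U$ still represents a solution. We test with products of a function of $t$ and a function of $\theta$. In doing so we first remove the pairs with $|t - t'| < \eps$, and then let $\eps \to 0$. The result is
$$
\mathcal{T} U(t) := A U(t) + \PV \int_\R J_\tau \left( U(t) - U(t + \tau) \right) d\tau = 0.
$$
In particular, $U$ satisfies the same bounds in the graph norm of $A$.

Let $\chi(t)$ be smooth, equal to $1$ for $t \le 0$ and to $0$ for $t \ge 1$. Set
$$
g := \mathcal{T}(\chi U) = \mathcal{T}((\chi - 1) U).
$$
These two expressions show that $g$ and its derivatives are $O(e^{-2t})$ at $+\infty$ and $O(e^{2st})$ at $-\infty$. So $\widehat{g}(\zeta) = \int e^{-\zeta t} g(t) \, dt$ is holomorphic and rapidly decreasing in the strip $\alpha/2 \le \Re \zeta \le \gamma'$. By Steps~2 and~3, the same is true of $T(\zeta)^{-1} \widehat{g}(\zeta)$. This function is the transform of $\chi U$ on the left edge of the strip, and that of $(\chi - 1) U$ on the right edge. The inversion formula and Cauchy's theorem give $\chi U = (\chi - 1) U$. Thus $U = 0$ for every mollifier, and $v = 0$.
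\end{proof}

\begin{proof}[Proof of Proposition~\ref{liouprop}]
Let $K = K' \times \R^{n-j}$ and let $v$ have growth $\gamma < 1$. If $h \in \{ 0 \} \times \R^{n-j}$, then by~\eqref{scaledholder} the difference $v(\cdot + h) - v$ is an entire solution of growth $(\gamma - \alpha)_+$. Hence some iterated difference of $v$ vanishes. So $m \mapsto v(x + mh)$ is a polynomial on $\mathbb{Z}$ of sublinear growth, that is, a constant. Therefore $v$ depends only on the first $j$ variables. Integrating out the others, we see that $v$ is an entire solution of growth $\gamma$ in $K'$. When $j = 2$, the opening of $K'$ is bounded below in terms of $\Lambda$.

By~(A) we may take any $\gamma_1 \in (s, \min \{ 1, 2s \})$. By~\eqref{scaledholder}, any growth below $\alpha$ is admissible in all cones. We choose the other exponents as follows.
\begin{itemize}
\item If $s \le 1/2$, let $\gamma_2 = \gamma_3 = \gamma_4 = \alpha/2$.
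\item If $1/2 < s \le 3/5$, take $\gamma_2$ from Lemma~\ref{sectorlem}, and $\gamma_3 = \gamma_4 = \min \{ \alpha/2, \gamma_2 \}$.
\item If $3/5 < s \le 3/4$, let $\gamma_2 = \gamma_1$ and $\gamma_3 = \gamma_4 = \alpha/2$.
\item If $s > 3/4$, let $\gamma_2 = \gamma_3 = \gamma_1$ and $\gamma_4 = \alpha/2$.
\end{itemize}
The last two choices are justified by Lemma~\ref{lioubochlem} in dimensions two and three.
\end{proof}

\section{Proof of Theorem~\ref{sobthm}} \label{sobsec}

We keep the notation of Section~\ref{auxsec}. Until the last step we assume $a \equiv 1$, so that $L_\Omega u = f$. We combine a blow-up argument in the manner of Serra~\cite{S15} with a count of scales modelled on the quantitative stratification of Cheeger and Naber~\cite{CN13}.

Let $\gamma_1, \ldots, \gamma_4$ be as in Proposition~\ref{liouprop}. Fix a positive $\gamma_0 \in (2s - 1/2, 2s)$, with $\gamma_0 > 1$ if $s > 1/2$. Fix also $p \in (2n/(n+2s), 2)$. For $z \in \partial \Omega$ and $r > 0$, write $\| w \|_{z,r} = r^{-n/2} \| w \|_{L^2(\Omega_r(z))}$ and
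\begin{align*}
\phi(z, r) & := \min_{t \in \R} \| u - t \|_{z,r}, & \Phi_k(z, r) & := \sup_{i \ge 0} 2^{-\gamma_k i} \phi(z, 2^i r), \\
\psi(z, r) & := \min_{\ell \in \mathcal{A}_z} \| u - \ell \|_{z,r}, & \Psi(z, r) & := \sup_{i \ge 0} 2^{-\gamma_0 i} \psi(z, 2^i r), \\
F(z, r) & := r^{-n/p} \| f \|_{L^p(\Omega_r(z))}, & \Theta(z, r) & := r^{-n} |\Omega_r(z)|.
\end{align*}
By convexity, $\Theta$ is non-increasing in $r$.

Let $t_{z,r}$ and $\ell_{z,r}$ be the minimizers above. For $r \le 1 \le R$ we have
\begin{equation} \label{growth}
\begin{gathered}
\| u - t_{z,r} \|_{z,Rr} \le C R^{\gamma_k} \Phi_k(z, r), \qquad \| u - \ell_{z,r} \|_{z,Rr} \le C R^{\gamma_0} \Psi(z, r), \\
r |\nabla \ell_{z,r}| \le C \phi(z, r).
\end{gathered}
\end{equation}
Indeed, for $r \le 2$ the norm $\| \cdot \|_{z,r}$ is comparable, on affine functions, to the supremum over $B_r(z)$. This gives the last bound. The first two follow on summing the differences of the minimizers at consecutive dyadic radii, until the ball contains $\Omega$.

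\begin{lemma} \label{decaylem}
If $\delta$ is small enough, depending only on $n$, $s$ and $\Omega$, then the following holds for all $z \in \partial \Omega$ and $r \le \delta$.
\begin{enumerate}[(i)]
\item If $\Theta(z, \delta r) - \Theta(z, r/\delta) \le \delta$ and $k = \kappa(z, r/\delta)$, then
$$
\phi(z, r) \le \max \left\{ \tfrac12 \Phi_k(z, r), \ \delta^{-n-1} r^{2s} F(z, r/\delta) \right\}.
$$
\item If $s > 1/2$, then
$$
\psi(z, r) \le \max \left\{ \tfrac12 \Psi(z, r), \ \delta^{-n-1} \left( (b \phi)(z, r) + r^{2s} F(z, r/\delta) \right) \right\}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that~(i) fails for some $\delta_j \to 0$ and $u_j, f_j, z_j, r_j$, with $k$ fixed. On $D_j = (\Omega - z_j)/r_j$ define
$$
v_j(x) := \frac{u_j(z_j + r_j x) - t_{z_j, r_j}}{\Phi_k(z_j, r_j)}.
$$
On $D_j \cap B_1$, this function has mean zero and $L^2$ norm at least $1/2$. The norm of $L_{D_j} v_j$ in $L^p(D_j \cap B_{1/\delta_j})$ is at most $\delta_j$. By~\eqref{growth} and Sobolev's inequality, Lemma~\ref{complem} applies. We obtain a non-constant entire solution of growth $\gamma_k$ in a convex $\Lambda$-epigraph $D$.

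By the assumption on $\Theta$, the measure of $B_1 \cap R^{-1} D$ does not depend on $R$. As the open convex sets $R^{-1} D$ are nested, $D$ is a cone. Let $k \le 3$, and let $E$ be a limit of the subspaces in the definition of $\kappa$. At a point where $\partial D$ has a unique normal, that normal is a limit of normals of $D_j$, and so lies in $E$. The corresponding half-spaces determine $D$. Hence $D$ has rank at most $k$. For every value of $k$ we have contradicted Proposition~\ref{liouprop}.

If~(ii) fails, define instead
$$
v_j(x) := \frac{(u_j - \ell_{z_j, r_j})(z_j + r_j x)}{\Psi(z_j, r_j)}.
$$
As $\psi \le \phi$, we have $b(z_j, r_j) \le \delta_j$. Hence $D$ is the half-space with outer normal $\lim \nu(z_j)$. By Lemma~\ref{affinelem} and~\eqref{growth}, the affine function contributes at most $C_R \delta_j d^{1-2s}$ to $|L_{D_j} v_j|$ in $B_R$. In view of~\eqref{traceineq}, Lemma~\ref{complem} applies again. The limit is a non-zero entire solution of growth $\gamma_0$. It is orthogonal in $L^2(D \cap B_1)$ to all affine functions with gradient parallel to $\partial D$. This contradicts~(A).
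\end{proof}

\begin{proof}[Proof of Theorem~\ref{sobthm}]
Fix $\delta$ as in the lemma, equal to a power of $2$. Set $r_m = 2^{-m}$ and $k_m(z) = \kappa(z, r_m/\delta)$. Let $F_m(z) = F(z, r_m/\delta)$ for $m \ge 1$, and $F_0 = \| u \|_{L^2(\Omega)}$.

\smallskip
\emph{Step 1: decay at a boundary point.} Let $X_m = \Phi_{k_m}(z, r_m)$. Since $k_m$ is non-increasing in $m$, the exponents $\gamma_{k_m}$ are non-decreasing, and
$$
X_m \le \max \left\{ \phi(z, r_m), \ 2^{-\gamma_{k_m}} X_{m-1} \right\}.
$$
Whenever Lemma~\ref{decaylem}(i) applies at the radius $r_m$, it follows that
$$
X_m \le 2^{-\gamma_{k_m}} X_{m-1} + C r_m^{2s} F_m.
$$
As $\Theta$ is monotone and bounded, the number of the other indices $m$ is bounded independently of $z$. For them we use $X_m \le 2^{n/2} X_{m-1}$. Since $X_0 \le F_0$, we get
\begin{equation} \label{phidecay}
\phi(z, r_m) \le C \sum_{i=0}^m \Pi_{i,m}(z) \, r_i^{2s} F_i(z), \qquad \Pi_{i,m}(z) := \prod_{l = i+1}^m 2^{-\gamma_{k_l(z)}}.
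\end{equation}
In the same way, Lemma~\ref{decaylem}(ii) gives
\begin{equation} \label{psidecay}
\Psi(z, r_m) \le C \sum_{i=0}^m 2^{-\gamma_0 (m-i)} \left( (b \phi)(z, r_i) + r_i^{2s} F_i(z) \right).
\end{equation}
For $s \le 1/2$ the last inequality is trivial, because then $\psi = b \phi$.

\smallskip
\emph{Step 2: averaging over the boundary.} We claim that, for some $\eps > 0$,
\begin{equation} \label{average}
\int_{\partial \Omega \cap B_{r_i}(z_0)} b(z, r_m)^2 \, \Pi_{i,m}(z)^2 \, d\Haus^{n-1}(z) \le C r_i^{n-1} 2^{-(4s - 1 + 2\eps)(m-i)}
\end{equation}
for all $z_0 \in \partial \Omega$ and $0 \le i \le m$.

Let $n_k(z)$ be the number of $l \in \{ i+1, \ldots, m \}$ with $k_l(z) = k$. The vector $(n_1, \ldots, n_4)$ takes at most $(m - i + 1)^3$ values. Consider the set where it has a given value. As $l$ increases, the values of $k_l$ occur in the order $4, 3, 2, 1$. We apply Lemma~\ref{coverlem} successively with $k = 4, 3, 2$, skipping any $k$ with $n_k = 0$. This covers the set by
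$$
C \prod_{k=2}^4 2^{(n-k) n_k}
$$
balls of radius $r_{m - n_1}$. On each ball we use Lemma~\ref{betalem}. The contribution of the set to~\eqref{average} is thus at most
$$
C r_i^{n-1} \, 2^{-((2s-1)_+ + 2\gamma_1) n_1} \prod_{k=2}^4 2^{-(k - 1 + 2\gamma_k) n_k}.
$$
By~\eqref{gammas}, each of the four rates is strictly larger than $4s - 1$. This proves the claim.

\smallskip
\emph{Step 3: summation over the scales.} Let $Z_i \subset \partial \Omega$ be a maximal $r_i$-separated set, and
$$
M_i^2 := r_i^n \sum_{z \in Z_i} \ \sup_{\partial \Omega \cap B_{r_i}(z)} F_i^2.
$$
For $z \in Z_i$ choose a ball $Q_{i,z}$ of radius $c r_i$ whose double lies in $\Omega_{r_i/2}(z)$. These balls have bounded overlap, since $d$ is comparable to $r_i$ on $Q_{i,z}$. For $i \ge 1$, the supremum above is at most $C (\mathcal{M} |f|^p)^{2/p}$ at every point of $Q_{i,z}$. Here $\mathcal{M}$ is the Hardy--Littlewood maximal operator and $f$ is extended by zero. As $p < 2$,
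$$
\sum_{i \ge 0} M_i^2 \le C \left( \| u \|_{L^2(\Omega)}^2 + \| f \|_{L^2(\Omega)}^2 \right).
$$
Set
$$
Y_m := r_m^{1/2 - 2s} \| (b \phi)(\cdot, r_m) \|_{L^2(\partial \Omega)}, \qquad Y_m' := r_m^{1/2 - 2s} \| \Psi(\cdot, r_m) \|_{L^2(\partial \Omega)}.
$$
From~\eqref{phidecay},~\eqref{average} and~\eqref{psidecay} we deduce
$$
Y_m \le C \sum_{i \le m} 2^{-\eps (m-i)} M_i, \qquad Y_m' \le C \sum_{i \le m} 2^{-(\gamma_0 + 1/2 - 2s)(m-i)} (Y_i + M_i).
$$
Young's inequality for sequences then gives
\begin{equation} \label{sumest}
\sum_{m \ge 0} \left( Y_m^2 + (Y_m')^2 \right) \le C \left( \| u \|_{L^2(\Omega)}^2 + \| f \|_{L^2(\Omega)}^2 \right).
\end{equation}

\smallskip
\emph{Step 4: gluing the interior estimates.} Cover $\Omega$ by balls $B^j$ of centre $x_j$ and radius $d(x_j)/16$, in such a way that the balls $4B^j$ have bounded overlap. Given $j$, choose $r = r_m \in [3 d(x_j), 6 d(x_j))$. Let $S_j = \partial \Omega \cap B_{2 d(x_j)}(x_j)$, and note that $\Haus^{n-1}(S_j) \ge c r^{n-1}$.

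For $z \in S_j$ we have $4 B^j \subset \Omega_r(z)$. We apply~(D), rescaled, to $(u - \ell_{z,r}) \chi_\Omega$. Elements of $\mathcal{A}_z$ have zero $H^{2s}$ seminorm. So~\eqref{zeroext}, Lemma~\ref{affinelem} and~\eqref{growth} give
$$
[u]_{H^{2s}(2B^j)}^2 \le C \| f \|_{L^2(4B^j)}^2 + C r^{n-4s} \left( \Psi(z, r)^2 + (b \phi)(z, r)^2 \right).
$$
We average over $z \in S_j$ and sum over $j$. Each pair $(z, m)$ occurs a bounded number of times. Hence $\sum_j [u]^2_{H^{2s}(2B^j)}$ is bounded by the right-hand side of~\eqref{sumest}.

If $s = 1/2$, this is~\eqref{introest}. Otherwise we apply~(C) with $\eta = 1/17$, to $u$ if $s < 1/2$ and to the truncations of $\partial_i u$ if $s > 1/2$. This bounds $[u]_{H^{2s}(\Omega)}$. For $s > 1/2$, the norm $\| \nabla u \|_{L^2(\Omega)}$ is then controlled by Poincar\'e's inequality, because an average of $\nabla u$ against a fixed function in $C^\infty_c(\Omega)$ is at most $C \| u \|_{L^2(\Omega)}$. The theorem is proved for $a \equiv 1$.

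\smallskip
\emph{Step 5: variable coefficients.} Let $\mathcal{D}$ be the domain of $L_\Omega$, with the graph norm. Choose $t > 0$ with $2s - \sigma < t < \min \{ 1, 2s \}$. We have just shown that $\mathcal{D}$ embeds in $H^{2s}(\Omega)$, and so it embeds compactly in $H^t(\Omega)$. Put $a_0(x) = a(x, x)$ and
$$
\mathcal{R} w(x) := \int_\Omega \frac{(a(x, y) - a_0(x)) (w(x) - w(y))}{|x - y|^{n+2s}} \, dy.
$$
An $H^t$ extension of $w$ satisfies $\| w(\cdot + h) - w \|_{L^2} \le C |h|^t \| w \|_{H^t(\Omega)}$. By Minkowski's inequality, the integral converges absolutely a.e., and $\mathcal{R}$ is bounded from $H^t(\Omega)$ to $L^2(\Omega)$. For $w \in \mathcal{D}$ and smooth $\varphi$,
$$
\frac12 \iint_{\Omega \times \Omega} a \, \jump{w} \jump{\varphi} \, d\mu = \E_\Omega(w, a_0 \varphi) + \int_\Omega \varphi \, \mathcal{R} w = \int_\Omega (a_0 L_\Omega w + \mathcal{R} w) \varphi.
$$
The first equality follows from the symmetry of $a$. For the second one, mollify $a_0 \varphi \in C^{0,\sigma}$ and use that $|\jump{w}| \, |x - y|^\sigma \in L^1(\mu)$. By density, the outer terms agree for all $\varphi \in H^s(\Omega)$.

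The operator $1 + a_0 L_\Omega + \mathcal{R} : \mathcal{D} \to L^2(\Omega)$ is a compact perturbation of the isomorphism $a_0 (1 + L_\Omega)$. It is injective by the identity above, and hence invertible. By the uniqueness of weak solutions, the preimage of $u + f$ is the solution $u$ of~\eqref{maineq}. Thus $u \in \mathcal{D}$ and~\eqref{introest} holds.
\end{proof}

\section{Proof of Theorem~\ref{gradthm}} \label{gradsec}

Iterating~\eqref{resineq} gives $|\nabla G_\lambda^m g|^2 \le G_\lambda^m |\nabla g|^2$. Taking $\lambda = m/t$ and letting $m \to \infty$, we obtain~(i).

For~(ii), let $\lambda = r^{-2s} \ge 1$ and $G = G_\lambda$. Write $\| h \|_0 = \| h \|_{L^\infty(\Omega)}$ and $\| h \|_\theta = \| h \|_0 + r^\theta [h]_{C^{0,\theta}(\Omega)}$ for $0 < \theta \le 1$. Fix an integer $m > n/(2s)$. We have the following four bounds, with $C$ and $N$ independent of $r$.

\begin{enumerate}[(a)]
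\item $\| G h \|_1 \le \| h \|_1$. This follows from~\eqref{resineq}.

\item $\| G h \|_\alpha \le C \| h \|_0$. Indeed, $|Gh| \le \| h \|_0$ and $|L_\Omega G h| \le 2 \lambda \| h \|_0$. We apply Lemma~\ref{holderlem} on balls of radius $cr$. Replacing $\Omega$ by an epigraph outside the double of such a ball, and $Gh$ by zero there, changes the right-hand side by at most $C \lambda \| h \|_0$.

\item $\| G^m h \|_0 \le C r^{-n/q} \| h \|_{L^q(\Omega)}$ for every $q \ge 1$. This follows from $\| P_t \|_{L^1 \to L^\infty} \le C (1 + t^{-n/(2s)})$, which is the standard consequence of the Sobolev inequality in $H^s(\Omega)$.

\item $\| G^{m+1} h \|_1 \le C r^{-N} \| h \|_0$. Indeed, $\| \nabla G h \|_{L^2} \le C \lambda \| h \|_{L^2}$ by Theorem~\ref{sobthm}. We then apply~(c), with exponent $1$, to $|\nabla G^{m+1} h|^2 \le G^m |\nabla G h|^2$.
\end{enumerate}

For $\theta, \tau \in (0, 1]$, an inf-convolution splits $h = h_1 + h_2$ with $\| h_1 \|_1 \le C \tau^{\theta - 1} \| h \|_\theta$ and $\| h_2 \|_0 \le C \tau^\theta \| h \|_\theta$. Using~(a) and~(b) with $\tau = (|x-y|/r)^{1-\alpha}$ for $|x - y| \le r$, and then~(a) and~(d) with $\tau = r^N$, we get
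$$
\| G h \|_{1 - (1-\alpha)(1-\theta)} \le C \| h \|_\theta, \qquad \| G^{m+1} h \|_1 \le C r^{-N(1-\theta)} \| h \|_\theta.
$$
We start from~(c) and~(b), iterate the first inequality until $\theta$ is close to $1$, and finish with the second. In this way, for every $\eps > 0$ we find an integer $M$ such that
$$
\| G_\lambda^M h \|_{C^{0,1}(\overline{\Omega})} \le C \lambda^{(1 + n/q + \eps)/(2s)} \| h \|_{L^q(\Omega)} \quad \mbox{for all } \lambda \ge 1, \ q \ge 1.
$$
By the spectral theorem,
$$
u = G_1^M u + M \int_1^\infty G_\lambda^{M+1} f \, \frac{d\lambda}{\lambda^2}.
$$
The first term has Lipschitz norm at most $C \| u \|_{L^2(\Omega)}$. If $q > n/(2s-1)$, we may choose $\eps$ with $1 + n/q + \eps < 2s$. The integral then has Lipschitz norm at most $C \| f \|_{L^q(\Omega)}$. \qed

\section{Towards the optimal hypotheses} \label{optsec}

Convexity cannot be replaced by Lipschitz regularity in Theorem~\ref{sobthm}, nor even by $C^1$ regularity.

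\begin{proposition} \label{optprop}
There is a bounded $C^1$ domain $\Omega \subset \R^2$ such that, for every $s \in (3/4, 1)$, some solution of $L_\Omega u = f \in L^2(\Omega)$ does not belong to $H^{2s}(\Omega)$.
\end{proposition}

\begin{proof}
Following an idea of Filonov, Costabel~\cite[Proposition~3.1]{C19} constructed a bounded $C^1$ domain $\Omega \subset \R^2$, with connected boundary, that has the following property. If a vector field in $H^{1/2+\eps}(\Omega)$, with $\eps > 0$, has zero normal trace, then its whole trace vanishes.

Let $u \in H^{2s}(\Omega)$ solve $L_\Omega u = f \in L^2(\Omega)$, and extend $u$ to $H^{2s}(\R^2)$. Since $2s - 1 > 1/2$, $\Haus^1$-a.e.\ $z \in \partial \Omega$ is a Lebesgue point of $\nabla u$ in the $L^2$ sense~\cite[Chapters~5 and~6]{AH96}. At $\Haus^1$-a.e.\ $z$ we also have $r^{-1} \int_{\Omega_r(z)} f^2 \to 0$ as $r \to 0$. Fix such a point and let $t_r$ be the mean of $u$ over $B_r(z)$.

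The functions $v_r(x) = (u(z + rx) - t_r)/r$ satisfy the growth bound of Lemma~\ref{complem} with $\gamma = 1$, and they converge to $\nabla u(z) \cdot x$. Their right-hand sides $r^{2s-1} f(z + rx)$ tend to zero in $L^2_{\rm loc}$, because $s > 3/4$. Hence $\nabla u(z) \cdot x$ is an entire solution in the tangent half-plane. By~(A), $\nabla u(z) \cdot \nu(z) = 0$.

So the trace of $\nabla u$ vanishes, and $u$ is constant on $\partial \Omega$. Functions with constant trace form a proper closed subspace of $H^s(\Omega)$, whereas the domain of $L_\Omega$ is dense in $H^s(\Omega)$. Therefore this domain is not contained in $H^{2s}(\Omega)$.
\end{proof}

Some restriction on the dimension is also needed in~\eqref{introbochner}. Take $D = \{ y_n > 0 \}$, $x = e_n$ and
$$
u(y) = \eta(y_n) + \sqrt{n} \, \chi(|y'|^2/n),
$$
where $\eta, \chi \in C^\infty_c((0, \infty))$ are fixed, $\eta(1) = 0$, $\eta'(1) = 1$ and $0 \le \chi \not\equiv 0$. The right-hand side of~\eqref{bochid} is now
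$$
\frac12 \int_D \frac{|\nabla u(y) - e_n|^2}{|x - y|^{n+2s}} \, dy - \int_{\partial D} \frac{u(y)}{|x - y|^{n+2s}} \, d\Haus^{n-1}(y).
$$
Substitute $|y'|^2 = n \tau$ and divide by $\Haus^{n-2}(S^{n-2}) \, n^{-1/2-s}$. As $n \to \infty$, the first integral stays bounded, while the second grows like $\sqrt{n}$. Thus, for each $s$, inequality~\eqref{introbochner} fails in half-spaces of large dimension.

This example does not rule out Lipschitz estimates. We leave open whether Theorem~\ref{gradthm}(ii) holds for all $n$ and all $s > 1/2$, and whether Theorem~\ref{sobthm} extends to Lipschitz domains when $1/2 < s \le 3/4$.

\end{document}
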